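\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{notation}[lem]{Notation}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\free}[1]{\langle #1\rangle}
\newcommand{\mb}{\mathbb}
\newcommand{\W}{\mathcal W}
\newcommand{\Pw}{\mathcal P}
\newcommand{\dn}{{\downarrow}}
\newcommand{\s}{\subseteq}
\newcommand{\vn}{\varnothing}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Noetherian algebras of cancellative monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16P40, 20M25; Secondary: 16S36, 16W50, 20F65}
\keywords{Semigroup algebra, Noetherian, cancellative monoid, group of quotients, well-quasi-order.}

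\begin{document}

\begin{abstract}
It is shown that the algebra $K[S]$ of a left cancellative monoid $S$ is right Noetherian if and only if $S$ is
cancellative, $S$ satisfies the ascending chain conditions on right ideals and on left ideals, and the group
algebra of the unit group of $S$ is Noetherian. In particular, $K[S]$ is then also left Noetherian. Moreover,
the group of quotients of $S$ has a subgroup of finite index whose commutator subgroup lies in $S$. This was known
for submonoids of polycyclic-by-finite groups. For a cancellative monoid with finitely many units, the chain
condition on right ideals alone suffices. To prove these results, a degree function on a subgroup of finite index
of the group of quotients is constructed from the divisibility order, and that subgroup is decomposed as a
semidirect product of its degree zero part and an infinite cyclic group.
\end{abstract}

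\maketitle

\section{Introduction}\label{sec-1}

Let $K$ be a field and let $S$ be a monoid. Recall that the semigroup algebra $K[S]$ has basis $S$ and a
multiplication extending that of $S$. A basic open problem is to decide, in terms of $S$, when $K[S]$ is right
Noetherian; see the monographs \cite{Okn,JO}. It contains the corresponding problem for groups. So the natural aim
is a criterion in which group algebras are the only ring-theoretic ingredient. Cancellative monoids are the central
case. For these one would also like to know whether the Noetherian property is left-right symmetric, as it is for
groups.

A theorem of Budach says that a commutative algebra $K[S]$ is Noetherian exactly when $S$ is finitely generated
(see \cite{Gil}). Hall \cite{Hall} proved that polycyclic-by-finite groups have Noetherian group algebras.
Jespers and Okni\'nski \cite{JO06} solved the problem for submonoids of polycyclic-by-finite groups and deduced
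left-right symmetry for this class. To our knowledge, this is the widest class of cancellative monoids for which
an answer has been given. To reach it from a Noetherian hypothesis, growth assumptions have been used. For example,
Gateva-Ivanova, Jespers and Okni\'nski \cite{GIJO} treated algebras of finite Gelfand--Kirillov dimension by means
of theorems of Grigorchuk and Gromov. The related ascending chain condition on right congruences has been studied
by Miller and Ru\v{s}kuc \cite{MiRu}.

Many examples come from set-theoretic solutions of the Yang--Baxter equation \cite{GVdB,CJKVV,CJKV}. Colazzo,
Jespers, Kubat, Van Antwerpen and Verwimp \cite{CJKVV} considered the structure monoid of a finite left
non-degenerate idempotent solution. This monoid is left cancellative, and they showed that its algebra is right
Noetherian precisely when it is cancellative. Their key idea is to extend the length function to the group of
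quotients of a cancellative component. The elements of degree zero form a finite group $T$, and conjugation by one
element of positive degree presents the whole group as $T\rtimes\mb Z$. A failure of cancellativity, on the other
hand, yields a nilpotent ideal that is not finitely generated as a right ideal.

Here we treat all left cancellative monoids, and extend to them the necessity of cancellativity. We show that $K[S]$ is right Noetherian if and
only if $S$ is cancellative, satisfies the ascending chain conditions on right and on left ideals, and has a unit
group $U$ with $K[U]$ Noetherian (Theorem~\ref{algebra}). Hence $K[S]$ is then left Noetherian as well. Furthermore,
$S$ has the structure found by Jespers and Okni\'nski (Theorem~\ref{structure}), although nothing is assumed about
growth, finite generation or an ambient group. If $U$ is finite, then a cancellative monoid with the chain condition
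on right ideals already lies in an abelian-by-finite group. We do not determine which group algebras are
Noetherian. The result shows that this is the only part of the problem for left cancellative monoids that remains.

In this generality no length function is given. We construct one on a subgroup of finite index by counting
certain directed subsets of the group of quotients, which we call walls. The degree zero part need not be finite,
but it is accessible by transfinite induction. Several tools are borrowed. The space of directed lower sets is the
one used by Nica \cite{Nica}. The counting homomorphism is the transfer character of a commensurated set
\cite{Cor}. The study of a wall stabilizer is inspired by the work on codimension one subgroups of Sageev
\cite{Sag} and of Dunwoody and Swenson \cite{DS}. One step adapts arguments of Stephenson and Zhang \cite{SZ} and of
Bieri, Neumann and Strebel \cite{BNS}. The theorem of Jespers and Okni\'nski is used at the end of the induction.

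Section~\ref{sec-2} contains the quoted results and elementary facts on divisibility. In Section~\ref{sec-3} we
reduce to cancellative monoids, construct the walls, obtain the semidirect product and prove the two theorems.
Two consequences follow. For cancellative monoids, the chain conditions on right congruences and on left
congruences are equivalent (Corollary~\ref{congruences}). A group that grades a right Noetherian domain is
abelian-by-finite if it is generated by the support and the support has finitely many units
(Corollary~\ref{gradings}). We end with examples showing that the hypotheses are needed.

\section{Preliminaries}\label{sec-2}

Throughout, $K$ is a field. We write $\free{Y}$ and $\gr(Y)$ for the submonoid and the subgroup generated by $Y$.
A group \emph{has max} if it satisfies the ascending chain condition on subgroups. In such a group,
$L\s xLx^{-1}$ implies $L=xLx^{-1}$ for every subgroup $L$. If $K[G]$ is right Noetherian, then $G$ has max and
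$K[L]$ is left and right Noetherian for every subgroup $L$ of $G$. Two subgroups are \emph{commensurable} if their
intersection has finite index in both. A subgroup is \emph{commensurated} by $G$ if it is commensurable with all
its conjugates under $G$.

\begin{thm}[{see \cite{JO06} and \cite[Chapter 4]{JO}}]\label{JOthm}
    For a submonoid $S$ of a polycyclic-by-finite group the following conditions are equivalent:
    \begin{enumerate}
        \item $K[S]$ is right Noetherian.
        \item $K[S]$ is left Noetherian.
        \item $S$ satisfies the ascending chain condition on right ideals.
        \item $S$ has a group of quotients $G=SS^{-1}$ with a normal subgroup $G_0$ of finite index such that
        $[G_0,G_0]\s S$ and $S\cap G_0$ is finitely generated.
    \end{enumerate}
\end{thm}

We write $Y\doteq Y'$ if the sets $Y$ and $Y'$ have finite symmetric difference. Suppose that a group $G$ acts on a
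set, and that $Y$ is a subset with $xY\doteq Y$ for all $x\in G$. Then
\[\chi_Y(x)=|Y\setminus xY|-|xY\setminus Y|\]
defines a homomorphism $G\to\mb Z$, the \emph{transfer character} of $Y$ (see \cite{Cor}). It does not change if
$Y$ is altered by a finite set. We need Stallings' theorem on ends in its form for arbitrary groups.

\begin{thm}[{see \cite[Theorem IV.6.10]{DD}}]\label{ends}
    Let $\Gamma$ be a group with a subset $Y$ such that $Y$ and $\Gamma\setminus Y$ are infinite and
    $\gamma Y\doteq Y$ for all $\gamma\in\Gamma$. Then $\Gamma$ is locally finite or splits non-trivially over a
    finite subgroup. In particular, if $\Gamma$ has no non-abelian free subgroup, then it is locally finite or
    (infinite cyclic)-by-finite.
\end{thm}

Call a submonoid $S$ of a group $G$ \emph{admissible} if $G=\gr(S)$ and $S$ satisfies the ascending chain condition
on right ideals. Its unit group is denoted by $U$. For $x,y\in G$ we put
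\[x\le y\quad\text{if and only if}\quad y\in xS.\]
This quasi-order is invariant under left multiplication, and its equivalence classes are the cosets $xU$. We write
$\dn Y$ for the lower set generated by $Y$.

The chain condition says that $S$, and hence every set $pS$ with $p\in G$, is well-quasi-ordered \cite{Hig}. Thus
every sequence in $pS$ has an infinite non-decreasing subsequence, every upper subset of $pS$ is a finite union of
sets $zS$, and the lower subsets of $pS$ satisfy the descending chain condition. We denote by $\hgt S$ the ordinal
rank of $S$ in the well-founded poset of its lower subsets. The following facts are elementary, and the first two
are well known \cite{JO}.

\begin{lem}\label{basic}
    Let $S$ be admissible in $G$. Then:
    \begin{enumerate}
        \item for $s,t\in S$ there is $m\ge1$ with $t\le s^mt\le s^{2m}t\le\dotsb$. Hence $G=SS^{-1}$ and every
        finite subset of $G$ has an upper bound in $S$.
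        \item if $L$ is a subgroup, then $S\cap L$ is admissible in $\gr(S\cap L)$. If $L$ has finite index, then
        $\gr(S\cap L)=L$.
        \item for $t\in S$ the set $Ut$ meets only finitely many cosets $yU$.
        \item if $A\s S$ and $\gr(A)=G$, then $\dn\free{A}=G$.
    \end{enumerate}
    \begin{proof}
        There are $i<j$ with $s^it\le s^jt$, and we take $m=j-i$. In particular $sS\cap tS\ne\vn$, and (1) follows.

        The quasi-order of $S\cap L$ is induced from $S$, so it is a well-quasi-order. Let $L$ have finite index and
        let $x=st^{-1}\in L$ with $s,t\in S$. Choose $n\ge1$ with $t^n\in L$. Then $x=(st^{n-1})t^{-n}$, which
        proves (2).

        The group $U$ acts transitively on $Ut$ by order automorphisms. Some element of $Ut$ is minimal in $Ut$, so
        all are. Hence the cosets in (3) form an antichain, which is finite.

        Finally, let $Y=\dn\free{A}$ and $a\in A$. Clearly $aY\s Y$. By (1), each $t\in\free{A}$ lies below some
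        $a^mt\in aY$. So $aY=Y$. Thus $Y$ is $G$-invariant and $Y=G$.
    \end{proof}
\end{lem}

\section{Main results}\label{sec-3}

We first show that right Noetherianity turns left cancellativity into cancellativity. For the monoids considered
in \cite{CJKVV} this is part of \cite[Theorem 3.12]{CJKVV}, and the obstruction is of the same kind.

\begin{prop}\label{cancel}
    If $S$ is a left cancellative monoid and $K[S]$ is right Noetherian, then $S$ is cancellative.
    \begin{proof}
        As in Lemma~\ref{basic}(1), any two non-empty right ideals of $S$ intersect. Hence the relation
        ``$ac=bc$ for some $c\in S$'' is a congruence, and the quotient $\bar S$ is cancellative. The algebra $K[S]$
        is graded by $\bar S$. The kernel $I$ of $K[S]\to K[\bar S]$ is homogeneous, and each finite subset of $I$ is
        annihilated on the right by some $c\in S$. The right ideal $cK[S]\cong K[S]$ has full uniform dimension, so
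        it is essential. Thus $I$ lies in the right singular ideal, which is nilpotent \cite[Lemma 2.3.4]{MR}.

        Suppose $I\ne0$, and choose $n$ with $I^n\ne0=I^{n+1}$. Then $I^n$ is a right $K[\bar S]$-module. Let
        $\alpha_1,\dotsc,\alpha_k$ be non-zero homogeneous generators, of degrees $d_1,\dotsc,d_k$, and let $c\in S$
        annihilate all of them. The homogeneous components of $I^n$ vanish on the non-empty right ideal
        $\bigcap_id_i\bar c\bar S$ of $\bar S$. But if the image of $x\in S$ lies in this right ideal, then so does
        the degree of $x\alpha_1\in I^n$. As $S$ is left cancellative, $x\alpha_1\ne0$, a contradiction. So $I=0$ and
        $S=\bar S$.
    \end{proof}
\end{prop}

\begin{notation}\label{hyp}
    Up to Theorem~\ref{structure}, $S$ is admissible in $G$ and satisfies one of the following conditions:
    \begin{enumerate}
        \item[(A)] $G$ has max.
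        \item[(B)] $U$ has max and $S$ satisfies the ascending chain condition on left ideals.
        \item[(C)] $U$ is finite.
    \end{enumerate}
    By Lemma~\ref{basic}(2) and its left-right dual, each condition passes to $S\cap L$ for every subgroup $L$.
\end{notation}

\begin{lem}\label{fg}
    In cases {\rm(B)} and {\rm(C)}, the monoid $S$ is finitely generated and $U$ is commensurated by $G$.
    In particular, $G$ is finitely generated in all three cases.
    \begin{proof}
        Write $S\setminus U=a_1S\cup\dotsb\cup a_kS$ and suppose that $s_0\in S$ is not in
        $\free{U,a_1,\dotsc,a_k}$. Removing left factors $a_i$ one at a time gives $s_1,s_2,\dotsc\in S$ with
        $s_i\in(S\setminus U)s_j$ for all $i<j$. The left ideals $Ss_i$ increase strictly, which is impossible in
        case (B). In case (C), choose $i<j$ with $s_i\le s_j$, and write $y=s_j$ and $s_i=by$. By
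        Lemma~\ref{basic}(1) we have $y\le b^my\le by\le y$ for some $m$. So $y^{-1}by\in U$. Then $b$ has finite
        order and is a unit, a contradiction. As $U$ is finitely generated, so is $S$.

        The claim on $U$ is trivial in case (C). In case (B) it follows from Lemma~\ref{basic}(3) and its dual.
    \end{proof}
\end{lem}

We now construct the substitute for the length function. By a \emph{cut} we mean a non-empty lower subset of $G$
that is directed upwards.

\begin{prop}\label{walls}
    Assume $S\ne G$. There is a cut $D\ne G$ whose orbit $\W=\{xD:x\in G\}$ and stabilizer $H=\{x\in G:xD=D\}$ have
    the following properties:
    \begin{enumerate}
        \item for $p,q\in G$, only finitely many $E\in\W$ satisfy $p\in E$ and $q\notin E$.
        \item $D=\dn H=\dn(S\cap H)$.
        \item $S\cap H$ is admissible in $H$, and $\hgt(S\cap H)<\hgt S$.
    \end{enumerate}
    \begin{proof}
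        Let $\Omega$ be the set of all cuts, with the topology induced from $\{0,1\}^G$. The group $G$ acts on
        $\Omega$ by homeomorphisms. For $x,y\in G$, the set $xS\cap yS$ is a finite union of sets $z_iS$. A lower set
        is directed precisely when, with any $x$ and $y$, it contains one of the corresponding $z_i$. These are closed
        conditions. So $\Omega_p=\{E\in\Omega:p\in E\}$ is compact for every $p\in G$.

        Every non-empty subset $\mathcal Y$ of $\Omega$ has an isolated point. Indeed, choose $p$ with
        $\mathcal Y\cap\Omega_p\ne\vn$, and choose $E$ in this set with $E\cap pS$ minimal. Write
        $pS\setminus E=z_1S\cup\dotsb\cup z_kS$. If $E'\in\mathcal Y$ contains $p$ and none of the $z_i$, then
        $E'\cap pS=E\cap pS$ by minimality. Hence $E'=\dn(E'\cap pS)=E$. Consequently the Cantor--Bendixson
        derivatives $\Omega^{(\alpha)}$, which are closed and $G$-invariant, are eventually empty.

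        Fix a finite set $A\s S$ with $\gr(A)=G$, and consider the compact set
        $\partial=\{E\in\Omega_1:A\not\s E\}$. Let $E\ne G$ be a cut and let $p\in E$. By Lemma~\ref{basic}(4) we
        have $p\free{A}\not\s E$. Hence
        \begin{equation}\label{boundary}
            \{q\in G:q^{-1}E\in\partial\}\text{ is a cofinal subset of }E.
        \end{equation}
        Since $\dn\{1\}\ne G$, it follows that $\partial\ne\vn$. By compactness there is a largest ordinal $\beta$
        with $\Omega^{(\beta)}\cap\partial\ne\vn$. By \eqref{boundary} we get $\Omega^{(\beta+1)}\s\{G\}$. So the
        compact set $\{E\in\Omega^{(\beta)}:p\in E,\ q\notin E\}$ is discrete, and thus finite. Therefore
        $\Omega^{(\beta)}\cap\partial$ is finite, and (1) holds for any $D$ in this set.

        For $E=D$, the set in \eqref{boundary} is then a finite union of cosets $Hq$. As $D$ is directed, one of these
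        cosets is cofinal in $D$. Replacing $D$ by $q^{-1}D$, we obtain $D=\dn H$. For $h\in H$ there is now $z\in H$
        with $1\le z$ and $h\le z$. Both $z$ and $h^{-1}z$ lie in $S\cap H$. This proves (2) and shows that
        $H=\gr(S\cap H)$. Finally, $Y\mapsto S\cap\dn Y$ is a strictly increasing map from the lower subsets of
        $S\cap H$ to the lower subsets of $S$ contained in $S\cap D\ne S$. So (3) follows.
    \end{proof}
\end{prop}

We assume $S\ne G$, fix such a cut $D$, and call the members of $\W$ \emph{walls}. Put
\[\Pw=\{E\in\W:1\in E\}\qquad\text{and}\qquad\Pw_E=\{E'\in\W:E\s E'\}\quad\text{for }E\in\W.\]
The set $x\Pw$ consists of the walls containing $x$. Hence $x\Pw\doteq\Pw$ for $x\in G$, and $s\Pw\s\Pw$ for
$s\in S$. The transfer character $\chi=\chi_\Pw$ is non-negative on $S$ and positive on $S\setminus D$.
In particular, $\Pw$ is infinite.

\begin{lem}\label{periodic}
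    Let $E\in\Pw$. Then:
    \begin{enumerate}
        \item if $s\in S$ and $\free{s}\s E$, then the orbit of $E$ under $\gr(s)$ is finite.
        \item the orbit of $E$ under $U$ is finite.
    \end{enumerate}
    \begin{proof}
        Choose $t\in S\setminus E$. With $m$ as in Lemma~\ref{basic}(1), the walls $s^{-km}E$ with $k\ge0$ contain $1$
        and not $t$. So they are finite in number. By Lemma~\ref{basic}(3), the set $Ut$ has an upper bound $t'$. The
        walls $uE$ with $u\in U$ contain $1$ and not $t'$, so they too are finite in number.
    \end{proof}
\end{lem}

In the next four statements we assume the following condition, which will be our induction hypothesis:
\begin{equation}\label{IH}
    H\text{ has max and contains a normal subgroup }H_0\text{ of finite index with }[H_0,H_0]\s U.
\end{equation}
Let $\Xi$ be the union of the infinite $H$-orbits in $\W$ that meet $\Pw$.

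\begin{lem}\label{orbits}
    The following properties hold:
    \begin{enumerate}
        \item a wall $E\in\Pw$ has a finite $H$-orbit if and only if $D\s E$. So $\Pw$ is the disjoint union of
        $\Pw_D$ and $\Pw\cap\Xi$.
        \item $H$ has a normal subgroup $H_1$ of finite index that acts on $\Xi$ through an abelian group and with
        finitely many orbits. We call these orbits \emph{lines}.
        \item each line $\Lambda$ has infinite intersection with $\Pw$. If $L_\Lambda$ is the common stabilizer in
        $H_1$ of its members, then the abelian group $H_1/L_\Lambda$ has rank one.
        \item if $H_2$ has finite index in $H$, then a wall lies in $\Xi$ if and only if its $H_2$-orbit has infinite
        intersection with $\Pw$.
    \end{enumerate}
    \begin{proof}
        Let $O$ be an $H$-orbit that meets $\Pw$. The group $V=[H_0,H_0]$ is finitely generated and normal in $H$.
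        By Lemma~\ref{periodic}(2), its orbits in $O$ all have the same finite size. So $V$ acts on $O$ through a
        finite group. A finitely generated group with finite commutator subgroup is centre-by-finite. Hence some
        normal subgroup $H_O$ of finite index in $H$ acts on $O$ through an abelian group.

        Let $E\in O\cap\Pw$. If $D\s E$, then each $z\in S\cap H_O$ has a finite orbit on $E$, by
        Lemma~\ref{periodic}(1). Finitely many such $z$ generate $H_O$, so $O$ is finite. Conversely, let $O$ be
        finite and let $z\in S\cap H$. Then $z^nE=E$ for some $n\ge1$, whence $z\le z^n\in E$. Thus $D\s E$, and (1)
        is proved.

        If $O\s\Pw$, then each member of $O$ contains $H$, and hence $D$. So every $H$-orbit in $\Xi$ meets both $\Pw$
        and its complement. It therefore meets $\Pw\setminus h\Pw$ for some $h$ in a fixed finite symmetric generating
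        set of $H$. Hence there are finitely many such orbits $O$, and (2) holds with $H_1=\bigcap_OH_O$.

        Suppose that a line $\Lambda$ contains some $E\in\Pw$. The set $S\cap H_1$ is cofinal in $D$, so it contains
        an element $z\notin E$. Then
        \begin{equation}\label{shift}
            z(\Lambda\cap\Pw)\subsetneq\Lambda\cap\Pw.
        \end{equation}
        Thus both $\Lambda\cap\Pw$ and $\Lambda\setminus\Pw$ are infinite. Every line is an $H$-translate of such a
        line, and $h\Pw\doteq\Pw$. So the same holds for all lines, and Theorem~\ref{ends} gives (3).

        For (4) we may assume that $H_2$ is normal in $H$. An $H$-orbit is then a finite union of translates of any of
        its $H_2$-orbits, and we use $h\Pw\doteq\Pw$ again.
    \end{proof}
\end{lem}

The next lemma provides the element of positive degree.

\begin{lem}\label{nested}
    There exists $g\in S$ with $D\subsetneq gD$.
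    \begin{proof}
        If $D\subsetneq xD$ for some $x\in G$, then $1\in\dn(xH)$, and we can take $g\in xH\cap S$. So suppose, for a
        contradiction, that $\Pw_D=\{D\}$. Then $\Pw\setminus\{D\}\s\Xi$, and there is at least one line.

        Let $J\s H$ be the subgroup of $G$ fixing every member of $\Pw$. Its subgroup of finite index
        $J\cap H_1=\bigcap_\Lambda L_\Lambda$ is normal in $H$. For $s\in S$, the group $J_s=sJs^{-1}$ is the
        pointwise stabilizer of $s\Pw$. Hence $s\le t$ implies $J_s\s J_t$.

        \emph{Step 1: $J$ is normal in $G$.} In case (A) this follows from $J\s J_s$. So assume (B) or (C).

        We first check that $[J_s:J]$ is finite. By Lemma~\ref{periodic}(2), a subgroup of finite index in $U$ lies in
        $H_1$ and fixes a member of each line. That subgroup is contained in $J$. Put $B=J\cap H_0$ and $P=B\cap U$.
        Then $P$ has finite index in $U$, it is normal in $B$, and $B/P$ is a finitely generated abelian group. Let
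        $B'=sBs^{-1}$ and $P'=sPs^{-1}$. The group $B\cap B'$ has finite index in $B$. The groups $P$ and $P'$ are
        commensurable, by Lemma~\ref{fg}. So $(B\cap B')/(P\cap P')$ maps with finite kernel to $B/P$ and to $B'/P'$.
        These two groups have the same rank and the first image has finite index. Hence so has the second. It follows
        that $B\cap B'$ has finite index in $B'$, as required.

        Thus $J$ is commensurated by $G$, and $s\mapsto[J_s:J]$ extends to the modular homomorphism
        $G\to\mb Q^\times$ of $J$. This homomorphism is trivial on $H$, because $H$ normalizes $J\cap H_1$.

        Choose $z\in S\cap H_1$ satisfying \eqref{shift} for all lines at once. All its orbits in $\Xi$ are infinite.
        Given $s\in S$, take $m\ge1$ with $s\le z^ms$. Then $J_s\s z^mJ_sz^{-m}$, and the index is $1$ by the previous
        paragraph. So $J_s$ fixes every member of $z^{-km}s\Pw$, for all $k$. If $E\in\Pw\setminus\{D\}$, then the
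        walls $z^{km}E$ with $k\ge0$ are distinct members of $\Pw$, and so one of them lies in $s\Pw$. Hence $J_s$
        fixes $E$. For $s\in S\setminus D$ we have $s\Pw\s\Pw\setminus\{D\}$, and thus $J_s$ is the pointwise
        stabilizer of $\Pw\setminus\{D\}$. For such $s$ we get $J_{st}=J_s$ for all $t\in S$. So $J$ is normal.

        It follows that $J$ fixes all walls. We use bars for images in $\bar G=G/J$. The monoid $\bar S$ is admissible
        in $\bar G$. The walls may be regarded as proper lower subsets of $\bar G$, and the proof of
        Lemma~\ref{periodic} applies to them unchanged. The group $\bar H_1$ is abelian of some rank $r\ge1$. The
        subgroups $\bar L_\Lambda$ have rank $r-1$ and trivial intersection. We shall prove:
        \begin{equation}\label{goal}
            [\bar H:\bar H\cap x\bar Hx^{-1}]<\infty\text{ for all $x$ in a subgroup of finite index in }\bar G.
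        \end{equation}
        This gives the contradiction. Indeed, let $x$ be a positive power of an element of $S\setminus D$ whose image
        lies in that subgroup. Then $xD\in\Pw\setminus\{D\}$ has a finite $H$-orbit, so $xD\in\Pw_D$ by
        Lemma~\ref{orbits}(1).

        \emph{Step 2: the case $r\ge2$.} A subgroup of finite index in $\bar H$ fixes no member of $\Pw$ other than
        $D$. Since $x\Pw\doteq\Pw$, a subgroup of finite index in any wall stabilizer fixes only finitely many members
        of $\Pw$.

        Let $L$ be a conjugate of one of the groups $\bar L_\Lambda$. It fixes infinitely many members of $\Pw$, and
        hence of $\Lambda'\cap\Pw$ for some line $\Lambda'$. These are also fixed by $\gr(L,\bar L_{\Lambda'})$. So the
        latter group has infinite index in a wall stabilizer, and thus has Hirsch length $r-1$. Therefore $L$ and
        $\bar L_{\Lambda'}$ are commensurable. Hence $\bar G$ permutes the finitely many commensurability classes of
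        the groups $\bar L_\Lambda$, and a subgroup of finite index fixes them all. As $r\ge2$, there are at least two
        classes. Subgroups of $\bar H_1$ from two different classes generate a group of rank $r$. This yields
        \eqref{goal}.

        \emph{Step 3: the case $r=1$.} Let $\Gamma$ be the kernel of $\chi\colon\bar G\to\mb Z$. By \eqref{shift} we
        have $\chi(\bar H)\ne0$. So $\Gamma$ acts on $\W$ with finite stabilizers and finitely many orbits.
        In particular, $\Gamma$ is infinite. If $s\in\bar S\cap\Gamma$, then $s\Pw=\Pw$. So $s$ has finite order by
        Lemma~\ref{periodic}(1). Hence $\bar S\cap\Gamma$ is the unit group of $\bar S$, and it is finite by
        Lemma~\ref{periodic}(2). By Lemma~\ref{fg} the monoid $\bar S$ is finitely generated. Thus the sets
        $B_n=\{s\in\bar S:\chi(s)\le n\}$ are finite.

        We claim that $\bar G$ is amenable; compare \cite{SZ}. Otherwise, F\o lner's criterion gives a finite set $Q$
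        with $|YQ|\ge3|Y|$ for all finite $Y\s\bar G$. After a right translation, $Q\s B_e$ for some $e\ge1$. So
        $|B_{n+e}|\ge3|B_n|$ for all $n\ge0$. If $x_i\in\bar S\setminus B_{(i-1)e}$ and $i<k$, then
        \[|x_i\bar S\cap B_{ke}|\le|B_{(k-i+1)e}|\le3^{1-i}|B_{ke}|.\]
        Because $\frac13+\sum_{i\ge2}3^{1-i}<1$, we can successively choose $x_k\in B_{ke}\setminus B_{(k-1)e}$, for
        $k\ge2$, outside $\bigcup_{2\le i<k}x_i\bar S$. This contradicts the chain condition on right ideals.
        So $\bar G$ is amenable, and $\Gamma$ has no non-abelian free subgroup.

        Next, $\Gamma$ is not locally finite; compare \cite{BNS}. Choose $c$ such that $\chi(c)$ is the positive
        generator of $\chi(\bar G)$. Write the generators of $\bar S$ as $\gamma_ic^{d_i}$ with $\gamma_i\in\Gamma$
        and $d_i\ge0$. Let $\Gamma_m$ be generated by all $c^j\gamma_ic^{-j}$ with $0\le j\le m$. From
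        $\bar G=\bar S\bar S^{-1}$ we get $\Gamma=\bigcup_m\Gamma_m$. So some $\Gamma_m$ contains all
        $c^{-1}\gamma_ic$, and then $c^{-1}\Gamma_mc\s\Gamma_m$. If $\Gamma_m$ were finite, then it would be
        normalized by $c$ and hence be equal to the infinite group $\Gamma$.

        Finally, some $\Gamma$-orbit has infinite intersection both with $\Pw$ and with its complement. Otherwise
        $\Pw$ would differ by a finite set from a union of $\Gamma$-orbits. Such a union is invariant under a subgroup
        of finite index in $\bar G$, and this would force $\chi=0$. Pulling $\Pw$ back along the orbit map, we can
        apply Theorem~\ref{ends}. So $\Gamma$ is (infinite cyclic)-by-finite. Hence $\bar G=\Gamma\rtimes\gr(c)$ is
        abelian-by-finite, and \eqref{goal} holds.
    \end{proof}
\end{lem}

We can now separate a degree zero part from an infinite cyclic factor.

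\begin{prop}\label{semidirect}
    Let $g$ be as in Lemma~\ref{nested}. There is a subgroup $N$ of finite index in $H$ such that, with
    $N_\infty=\bigcup_{n\ge0}g^nNg^{-n}$:
    \begin{enumerate}
        \item $g^{-1}Ng\s N$.
        \item $G_2=\gr(N,g)$ equals $N_\infty\rtimes\gr(g)$ and has finite index in $G$.
        \item $S\cap G_2\s\bigcup_{n\ge0}g^nN_\infty$.
    \end{enumerate}
    \begin{proof}
        We first show that
        \begin{equation}\label{cofinite}
            \Pw_D\setminus\Pw_E\text{ is finite for every }E\in\Pw_D.
        \end{equation}
        Write $E=xD$ and put $H'=xHx^{-1}$. By Lemma~\ref{orbits}(1), the group $H_2=H\cap H'$ has finite index in
        $H$. The set $x\Xi$ consists of the walls whose $H'$-orbit has infinite intersection with $\Pw$. So
        $\Xi\s x\Xi$, by Lemma~\ref{orbits}(4).

        The stabilizers in $H$ of members of $\Xi$ fall into finitely many commensurability classes, say $k$.
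        Choose $E_1,\dotsc,E_k\in\Xi$ representing them. Intersecting with $H_2$, we see that the stabilizers of the
        $E_i$ in $H'$ are pairwise non-commensurable. By conjugation, the stabilizers in $H'$ of members of $x\Xi$
        also fall into exactly $k$ classes. So each of them is commensurable with the stabilizer of some $E_i$.
        Hence every member of $x\Xi$ has an infinite $H_2$-orbit, and $\Pw_D\cap x\Xi=\vn$. Since
        $x\Pw\s\Pw_E\cup x\Xi$, we obtain $\Pw_D\setminus\Pw_E\s\Pw\setminus x\Pw$. This proves \eqref{cofinite}.

        In particular, $Z=\Pw_D\setminus g\Pw_D$ is finite and non-empty. By Proposition~\ref{walls}(1), no wall
        contains all the distinct walls $g^nD$. So $\Pw_D$ is the disjoint union of the sets $g^nZ$ with $n\ge0$.
        The function $\nu(E)=|\Pw_D\setminus\Pw_E|$ on $\Pw_D$ is $H$-invariant and satisfies $\nu(gE)=\nu(E)+|Z|$.
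        Hence it takes each value at most $|Z|$ times. So the $H$-orbits in $\Pw_D$ have at most $|Z|$ elements.
        Let $N\s H$ be the pointwise stabilizer of $\Pw_D$ in $G$. As $H$ is finitely generated, $N$ has finite index
        in $H$. Part (1) follows from $g\Pw_D\s\Pw_D$.

        Call two walls $E$ and $E'$ \emph{parallel} if $\Pw_E\doteq\Pw_{E'}$. This is a $G$-invariant equivalence
        relation. By \eqref{cofinite} and translation, the class of $E$ contains the infinite set $\Pw_E$.
        Let $\mathcal C$ be the class of $D$. Any other class contains some $x\Pw_D\s x\Pw$ and is disjoint from
        $\Pw_D$. So it has infinite intersection with some line $\Lambda$. The classes partition $\Lambda$ into the
        cosets of a subgroup of $H_1/L_\Lambda$, and infinite subgroups of this group have finite index. Therefore
        there are finitely many classes. So the stabilizer $G_1$ of $\mathcal C$ has finite index in $G$. It contains
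        $H$ and $g$.

        A wall $E\in\mathcal C$ is contained in some $E'\in\Pw_D$. All its translates under $N$ are then contained in
        $E'$, so only finitely many of them lie in $\Pw$. Thus $E\notin\Xi$, and $\mathcal C\cap\Pw=\Pw_D$. Hence the
        transfer character $\psi\colon G_1\to\mb Z$ of $\Pw_D$ is non-negative on $S\cap G_1$. Moreover, $\psi(H)=0$
        and $\psi(g)=|Z|$. This gives (3) and the decomposition in (2).

        It remains to show that $N_\infty$ has finite index in $\ker\psi$. Choose a finite set $Y\s G_1$ with
        $YN=\{y\in G:yD\in Z\}$. Let $x\in\ker\psi$. For all large $n$ we have $xg^nD\in\Pw_D$, and thus
        $x\in g^n(g^jy)Ng^{-n}$ for some $y\in Y$ and $j\in\mb Z$. Here $j=-\psi(y)/|Z|$ is determined by $y$.
        So, for large $n$, any given finite subset of $\ker\psi$ is covered by $|Y|$ left cosets of $g^nNg^{-n}$.
        Hence $[\ker\psi:N_\infty]\le|Y|$.
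    \end{proof}
\end{prop}

\begin{lem}\label{normalizes}
    In Proposition~\ref{semidirect} one may choose $N$ so that $g^{-1}Ng=N$, and thus $G_2=N\rtimes\gr(g)$.
    \begin{proof}
        In case (A) this is immediate. In case (C), the group $N$ is finitely generated and abelian-by-finite.
        For a suitable $e$, its $e$-th powers generate a free abelian subgroup of finite index. We replace $N$ by this
        fully invariant subgroup. The conclusions of Proposition~\ref{semidirect} remain valid.

        In cases (B) and (C), the monoid $S_2=S\cap G_2$ is admissible in $G_2$ and finitely generated, by
        Lemma~\ref{fg}. So, for $N'=g^kNg^{-k}$ with $k$ large, $S_2$ lies in the monoid $\bigcup_{n\ge0}g^nN'$.
        It is enough to show that $g$ normalizes $N'$.

        In case (B), the dual of Lemma~\ref{basic}(1) gives $G_2=S_2^{-1}S_2$. So each element of $N_\infty$ has the
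        form $(g^nw)^{-1}(g^nw')$ with $w,w'\in N'$. Thus $N_\infty=N'$, as desired.

        In case (C), suppose that the endomorphism $\varphi(w)=g^{-1}wg$ of $N'$ is not surjective. Then
        $|\det\varphi|\ge2$, so its spectral radius $\lambda$ exceeds $1$. The monoid $S\cap N'$ is finitely generated,
        has no non-trivial units and generates a subgroup of finite index in $N'$. So it spans a closed pointed convex
        cone $C$ with non-empty interior in $N'\otimes\mb R$. By Lemma~\ref{basic}(1) we have $\varphi(C)\s C$. The
        Perron--Frobenius theorem for cones \cite{Bir}, applied to the dual cone, gives a linear form $\ell\ne0$ that
        is non-negative on $C$ and satisfies $\ell\varphi=\lambda\ell$.

        Fix a finite generating set of $S_2$. Let $\mu$ be the least value of $\ell(w)/(\lambda^m-1)$ over the
        generators $g^mw$ with $m>0$. Let $a\in g^dN'$ be a generator at which it is attained. For $n\ge0$ and
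        $w\in N'$ put $f(g^nw)=\lambda^{-n}(\ell(w)+\mu)$. Then
        \[f(xy)=f(x)+\lambda^{-n}(f(y)-\mu)\qquad\text{for }x\in g^nN'\text{ and }y\in S_2.\]
        Every generator $y$ satisfies $f(y)\ge\mu$. So $f$ is non-decreasing on $S_2$, and $f(a)=\mu$. Choose
        $z\in S\cap N'$ with $\ell(z)>0$. The numbers $f(a^jz)=\mu+\lambda^{-jd}\ell(z)$ decrease strictly. So there
        are no $i<j$ with $a^iz\le a^jz$, a contradiction.
    \end{proof}
\end{lem}

We are ready for the first main result.

\begin{thm}\label{structure}
    Let $S$ be a cancellative monoid with the ascending chain condition on right ideals, and let $G=SS^{-1}$.
    Assume one of the conditions {\rm(A)}, {\rm(B)}, {\rm(C)} of Notation~\ref{hyp}. Then $G$ has max and contains
    a normal subgroup $G_0$ of finite index such that
    \begin{equation}\label{form}
        [G_0,G_0]\s S\qquad\text{and}\qquad S\cap G_0\text{ is finitely generated}.
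    \end{equation}
    In particular, $G$ is polycyclic-by-finite if $U$ is, and $G$ is abelian-by-finite if $U$ is finite.
    \begin{proof}
        The group $G$ exists, since the argument of Lemma~\ref{basic}(1) gives the right Ore condition. We use
        transfinite induction on $\hgt S$. If $S=G$, take $G_0=G$. Otherwise choose $D$ and $H$ as in
        Proposition~\ref{walls}. The induction hypothesis, applied to $S\cap H$, gives \eqref{IH}. By
        Lemma~\ref{normalizes}, $G$ has a subgroup $G_2=N\rtimes\gr(g)$ of finite index, where $N$ has finite index in
        $H$. Hence $G$ has max.

        Choose a characteristic subgroup $N_0$ of finite index in $N$ with $N_0\s H_0$. Then $V=[N_0,N_0]\s U$ is
        normal in $G_2$, and $G_2/V$ is polycyclic-by-finite. Let $G_3$ and $V_0$ be the normal cores in $G$ of $G_2$
        and $V$. The group $V_0$ is the intersection of finitely many conjugates of $V\cap G_3$. So $G_3/V_0$, and thus
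        also $G/V_0$, is polycyclic-by-finite. Apply Theorem~\ref{JOthm} to $S/V_0$, and let $G_0$ be the preimage of
        the subgroup it provides. As $V_0\s U$ is finitely generated, \eqref{form} holds. The last assertion follows
        because $[G_0,G_0]\s U$ and $G_0$ is finitely generated.
    \end{proof}
\end{thm}

The second main result solves the Noetherian problem for left cancellative monoids in terms of their unit groups.

\begin{thm}\label{algebra}
    Let $S$ be a left cancellative monoid with unit group $U$, and let $K$ be a field. The following conditions are
    equivalent:
    \begin{enumerate}
        \item $K[S]$ is right Noetherian.
        \item $S$ is cancellative and $K[S]$ is left Noetherian.
        \item $S$ is cancellative, it satisfies the ascending chain conditions on right ideals and on left ideals,
        and $K[U]$ is Noetherian.
        \item $S$ has a group of quotients $G=SS^{-1}$ with a normal subgroup $G_0$ of finite index satisfying
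        \eqref{form}, and $K[U]$ is Noetherian.
    \end{enumerate}
    If $U$ is finite, then they are also equivalent to:
    \begin{enumerate}
        \item[(5)] $S$ is cancellative and satisfies the ascending chain condition on right ideals.
    \end{enumerate}
    \begin{proof}
        Assume (1). Then $S$ satisfies the chain condition on right ideals, and it is cancellative by
        Proposition~\ref{cancel}. The algebra $K[G]$ is a right Ore localization of $K[S]$, so it is right Noetherian.
        Hence $G$ has max and $K[U]$ is Noetherian. Case (A) of Theorem~\ref{structure} gives (4). Likewise, case (B)
        shows that (3) implies (4), and case (C) shows that (5) implies (4) when $U$ is finite.

        Assume (4), and put $F=[G_0,G_0]$ and $S_0=S\cap G_0$. As in Lemma~\ref{basic}(2), we have $G_0=\gr(S_0)$.
        So $G/F$ is polycyclic-by-finite. By Theorem~\ref{JOthm}, the monoid $S/F$ satisfies both chain conditions on
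        one-sided ideals. Because $F\s U$, so does $S$. Hence (3) and (5) hold. Moreover $G=S^{-1}S$, so condition (4)
        is left-right symmetric.

        Write $S_0=\free{F,s_1,\dotsc,s_k}$ and put $T_i=\free{F,s_1,\dotsc,s_i}$. Since $G_0/F$ is abelian, $s_{i+1}$
        normalizes $T_i$. So $K[T_{i+1}]$ is a homomorphic image of a skew polynomial ring of automorphism type over
        $K[T_i]$. As $K[T_0]=K[F]$ is Noetherian, so is $K[S_0]$. Next, for $x\in G$, the right ideal generated by
        $S\cap xG_0$ is generated by finitely many elements $y\in S\cap xG_0$. If $ys\in xG_0$ with $s\in S$, then
        $s\in S_0$. Therefore
        \begin{equation}\label{finite}
            S=y_1S_0\cup\dotsb\cup y_mS_0
        \end{equation}
        for some $y_1,\dotsc,y_m\in S$. So $K[S]$ is a finite right $K[S_0]$-module, and (1) holds. The equivalence of
        (2) and (4) now follows by symmetry.
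    \end{proof}
\end{thm}

As a first application we obtain the analogue for one-sided congruences, that is, for right and left noetherian
monoids in the sense of \cite{MiRu}.

\begin{cor}\label{congruences}
    For a cancellative monoid $S$ with unit group $U$, the following conditions are equivalent:
    \begin{enumerate}
        \item $S$ satisfies the ascending chain condition on right congruences.
        \item $S$ satisfies the ascending chain condition on left congruences.
        \item $U$ has max and $S$ satisfies the ascending chain conditions on right ideals and on left ideals.
    \end{enumerate}
    \begin{proof}
        By symmetry it suffices to compare (1) and (3). Assume (1). Rees congruences give the chain condition on right
        ideals. A subgroup $L$ of $G=SS^{-1}$ is determined by the right congruence $\{(s,t):st^{-1}\in L\}$, so $G$
        has max. Hence \eqref{form} holds, and (3) follows as in the previous proof.

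        Assume (3). Then \eqref{form} and \eqref{finite} hold, and $F=[G_0,G_0]$ has max. We use the usual leading term
        argument. For $i=(j,\alpha)\in I=\{1,\dotsc,m\}\times\mb N^k$ put
        $C_i=y_js_1^{\alpha_1}\dotsm s_k^{\alpha_k}F$. These cosets cover $S$. Let $\prec$ be the lexicographic
        well-order on $I$, and let $\rho$ be a right congruence. Put $\rho[i]=\infty$ if some, and hence every,
        element of $C_i$ is $\rho$-related to an element of a coset $C_{i'}$ with $i'\prec i$. Otherwise let $\rho[i]$
        be the subgroup $\{f\in F:(fx,x)\in\rho\}$, which does not depend on $x\in C_i$. Regard $\infty$ as larger than
        all subgroups. Then $\rho[(j,\alpha)]$ is non-decreasing in $\rho$ and in each coordinate of $\alpha$.

        Every element of $S$ is $\rho$-related to an element of some $C_i$ with $\rho[i]\ne\infty$. It follows that if
        $\rho\s\rho'$ and $\rho[i]=\rho'[i]$ for all $i$, then $\rho=\rho'$. So a strictly ascending chain $(\rho_n)$
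        gives indices $i_n$ with $\rho_n[i_n]<\rho_{n+1}[i_n]$. By Dickson's lemma, along a subsequence the $i_n$ have
        the same $j$ and coordinatewise non-decreasing $\alpha$. Along this subsequence the values $\rho_n[i_n]$
        increase strictly. This is impossible, as $F$ has max.
    \end{proof}
\end{cor}

Case (C) of Theorem~\ref{structure} involves only right ideals of the monoid. It therefore also applies to rings
that are not semigroup algebras.

\begin{cor}\label{gradings}
    Let $R=\bigoplus_{x\in G}R_x$ be a right Noetherian domain graded by a group $G$. Assume that the support
    $S=\{x\in G:R_x\ne0\}$ generates $G$. Then $G$ is finitely generated and abelian-by-finite in each of the
    following cases:
    \begin{enumerate}
        \item $S\cap S^{-1}$ is finite.
        \item $R$ is also a connected $\mb N$-graded $K$-algebra whose components are $G$-graded subspaces.
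    \end{enumerate}
    \begin{proof}
        As $R$ is a domain, $S$ is a submonoid of $G$. Each right ideal $I$ of $S$ yields the right ideal
        $\bigoplus_{x\in I}R_x$ of $R$. So $S$ is admissible, and (1) follows from Theorem~\ref{structure}. In case
        (2), the support of the combined grading by $G\times\mb Z$ has no non-trivial units. Part (1) applies to the
        group it generates, and this group projects onto $G$.
    \end{proof}
\end{cor}

We close by showing that the hypotheses of Theorem~\ref{algebra} are needed.

\begin{ex}
    Let $X$ be a finite set with $|X|>1$. Let $M=\free{X\mid xy=yy,\ x,y\in X}$ be the structure monoid of the
    idempotent solution $r(x,y)=(y,y)$. It is left cancellative, has no non-trivial units and satisfies both chain
    conditions on one-sided ideals. By \cite[Proposition 3.11 and Theorem 3.12]{CJKVV}, the algebra $K[M]$ is left
    Noetherian but not right Noetherian. So cancellativity cannot be omitted from (2), (3) or (5). The opposite monoid
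    shows that the theorem fails for right cancellative monoids.

    Next, let $G=\gr(u,t\mid t^{-1}ut=u^2)$ and $S=\bigcup_{n\ge0}t^n\gr(u)$. The non-empty right ideals of $S$ are
    the sets $t^nS$, and $U=\gr(u)\cong\mb Z$. But $G$ does not have max, so $K[S]$ is not right Noetherian.
    Hence, for infinite $U$, the condition on left ideals cannot be omitted from (3).
\end{ex}

\end{document}
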